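\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition*}{Definition}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof for non-spanning $3$-polytopes]{A short proof of the classification of non-spanning lattice $3$-polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blanco and Santos classified the lattice $3$-polytopes whose lattice points do not generate $\Z^3$: besides those of width one, there are four infinite families and six exceptions. Their proof rests on a computer enumeration of polytopes with up to eleven lattice points and on the structure theory behind that enumeration.

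We give a short proof that can be checked by hand and cites only White's theorem on empty tetrahedra. The families and the exceptions come out of the same arguments. In particular, those of index two are read off from a directed graph on the four parity classes of lattice points.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

Let $P$ be a \emph{lattice $3$-polytope}, that is, the convex hull of a finite, non-coplanar subset of $\Z^3$. Its \emph{size} is $|P\cap\Z^3|$. Its \emph{width} is the least value of $\max_P f-\min_P f$ over the non-constant affine functionals $f$ with integer coefficients. An \emph{isomorphism} is an affine map taking $\Z^3$ onto itself, and volumes are normalized so that an affine lattice basis spans a tetrahedron of volume one. A lattice triangle or tetrahedron is \emph{empty} if it has no lattice points besides its vertices.

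\begin{definition*}
The \emph{index} of $P$ is the index in $\Z^3$ of the affine lattice generated by $P\cap\Z^3$. If it is at least two, $P$ is \emph{non-spanning}.
\end{definition*}

Spanning polytopes have a well-behaved Ehrhart theory~\cite{HKN}, which is one reason to ask what the others look like. In dimension three Blanco and Santos gave the full answer. We state it in their notation. For positive integers $p,q,a,b$ with $\gcd(p,q)=1$, put
\[
T_{p,q}(a,b):=\conv\{(0,0,0),(a,0,0),(0,0,1),(bp,bq,1)\}.
\]
For integers $a\le 0<b$ and $0\le k\le b$, let $S_{a,b}$ be the segment from $(0,0,a)$ to $(0,0,b)$, called the \emph{spike}, and put
\begin{align*}
\widetilde F_1(a,b)&:=\conv\big(S_{a,b}\cup\{(-1,-1,0),(2,-1,1),(-1,2,-1)\}\big),\\
\widetilde F_2(a,b)&:=\conv\big(S_{a,b}\cup\{(-1,-1,1),(1,-1,0),(-1,1,0)\}\big),\\
\widetilde F_3(a,b,k)&:=\conv\big(\widetilde F_2(a,b)\cup\{(1,1,2k-1)\}\big),\\
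\widetilde F_4(a,b)&:=\conv\big(\widetilde F_2(a,b)\cup\{(3,-1,-1)\}\big).
\end{align*}
Finally, with $B:=\conv\{(-1,-1,0),(2,0,0),(1,2,0)\}$, put
\begin{align*}
E_{(5,5)}&:=\conv\{(0,-2,1),(1,0,-1),(1,1,1),(-2,1,-1)\},\\
E_{(6,3)}&:=\conv\{(1,0,0),(-1,-1,0),(1,2,3),(-1,1,-3)\},\\
E_{(7,2)}&:=\conv\big(B\cup\{(0,-1,2)\}\big),\\
E^1_{(8,2)}&:=\conv\big(B\cup\{(0,-1,2),(0,1,-2)\}\big),\\
E^2_{(8,2)}&:=\conv\big(B\cup\{(0,-1,2),(-2,-1,-2)\}\big),\\
E^3_{(8,2)}&:=\conv\{(0,-1,-1),(2,0,2),(1,2,-1),(-1,1,2)\}.
\end{align*}

\begin{theorem}[Blanco and Santos {\cite[Theorem 1.3]{BS19}}]
\label{thm:main}
Up to isomorphism, the non-spanning lattice $3$-polytopes are the following:
\begin{enumerate}
\item The tetrahedra $T_{p,q}(a,b)$ with $q\ge2$, which have index $q$.
\item The members of the family $\widetilde F_1$, of index three, and of the families $\widetilde F_2$, $\widetilde F_3$, $\widetilde F_4$, of index two, omitting $\widetilde F_2(0,1)$ and $\widetilde F_3(0,1,1)$.
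\item The six exceptions above, whose subscripts give their size and index.
\end{enumerate}
Those in part (1) have width one, and the rest have larger width.
\end{theorem}

The original proof, which is the only one we know of, is an induction on the size. It starts from the computer enumeration in~\cite{BS18} of the more than $200{,}000$ polytopes of width larger than one and size at most $11$. The exceptions are found by comparing counts with that enumeration. The inductive step needs the theory of quasi-minimal, spiked and boxed polytopes, also from~\cite{BS18}.

The proof given here uses neither the enumeration nor that theory. Apart from the fact that an empty triangle is an affine basis of the lattice in its plane, the one result we quote is the classical case of size four.

\begin{theorem}[White~\cite{White}]
\label{thm:white}
Every empty tetrahedron has width one.
\end{theorem}

Call a lattice triangle or tetrahedron \emph{centered} if its lattice points are exactly its vertices and its barycenter. The classification is organized around the following statement.

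\begin{theorem}[See Section~\ref{sec:reduction}]
\label{thm:three}
A non-spanning $3$-polytope of width larger than one contains a centered tetrahedron, or contains a centered triangle, or has index two.
\end{theorem}

Each alternative is then settled directly:
\begin{itemize}
\item A centered tetrahedron is a copy of $E_{(5,5)}$, and no lattice point can be added to it (Section~\ref{sec:five}).
\item A centered triangle forces all other lattice points onto at most two rays from its barycenter. This gives $\widetilde F_1$ and $E_{(6,3)}$ (Section~\ref{sec:three}).
\item In index two the lattice points fall into four classes modulo $2$, and each class is collinear. Recording which class contains the midpoints of which gives the other three families and four exceptions (Section~\ref{sec:two}).
\end{itemize}

Several auxiliary facts are known, and we reprove them only because the proofs are short. Lemma~\ref{lem:white} is a standard form of White's theorem; see~\cite[Section 3]{Reznick} or~\cite[Section 2]{BS16}. Lemmas~\ref{lem:basic}(3) and~\ref{lem:line} can be extracted from Karpenkov's classification of completely empty pyramids~\cite[Theorem A]{Karpenkov}, where the triangle $B$ and the centered triangle already occur as bases. Lemma~\ref{lem:five} follows from the classification of size five in~\cite{BS16}, and from that paper we borrow the idea of applying White's theorem to an empty tetrahedron of largest volume. Centered tetrahedra are among those classified by Kasprzyk~\cite{Kasprzyk} and Reznick~\cite{Reznick}, who credits the centered case to Mazur. Taking midpoints of lattice points of equal parity is a classical device, used also in~\cite{BS19}. What appears to be new is the route through Theorem~\ref{thm:three} and the way the three alternatives are resolved.

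Section~\ref{sec:prelim} contains the basic lemmas and Section~\ref{sec:one} treats width one. Section~\ref{sec:list} checks the properties claimed for the listed polytopes, and Section~\ref{sec:main}, which does not depend on it, proves that the list is complete.

\section{Sublattice index and empty tetrahedra}
\label{sec:prelim}

Except in Section~\ref{sec:list}, $P$ is a lattice $3$-polytope of index $q\ge2$. We write $A:=P\cap\Z^3$, and $\gen{A}$ for the affine lattice generated by $A$. Distances to a lattice plane are lattice distances, and congruences between points are taken coordinatewise. A \emph{unit parallelogram} is a set $\{v_1,v_2,v_3,v_2+v_3-v_1\}$ where $v_1v_2v_3$ is an empty triangle.

\begin{lemma}
\label{lem:basic}
\begin{enumerate}
\item The index of every lattice $3$-polytope in $P$, and the volume of every lattice tetrahedron in $P$, are multiples of $q$.
\item If a plane contains three non-collinear points of $A$, then the distance to it from any point of $A$ is a multiple of $q$. In particular it is not $1$.
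\item $A$ contains no unit parallelogram.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because a subset of $A$ generates a sublattice of $\gen A$. In part (2) the plane contains an empty triangle with vertices in $A$, and the volume of a tetrahedron over this triangle is the distance from its apex to the plane.

For part (3), suppose that $A$ contains $\{0,1\}^2\times\{0\}$ and a point $(x,y,h)$ with $h>0$. The pyramid they span meets the plane $z=1$ in the square
\[
\left[\tfrac xh,\tfrac{x+h-1}h\right]\times\left[\tfrac yh,\tfrac{y+h-1}h\right].
\]
This square contains $(\lceil x/h\rceil,\lceil y/h\rceil)$, contradicting part (2).
\end{proof}

We use White's theorem mostly in the following form.

\begin{lemma}
\label{lem:white}
Let $v_1v_2v_3v_4$ be an empty tetrahedron of volume $h\ge2$. There are unique $\lambda_1,\lambda_2,\lambda_3\in\Z/h\Z$ with sum $1$ such that
\[
v_4\equiv\lambda_1v_1+\lambda_2v_2+\lambda_3v_3\pmod h.
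\]
Moreover:
\begin{enumerate}
\item $\lambda_i=1$ if and only if some integer affine functional takes the value $1$ at $v_i$ and $v_4$ and the value $0$ at the other two vertices.
\item All three $\lambda_i$ are units. One of them equals $1$, and the other two add up to $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose coordinates with $v_1=(0,0,0)$, $v_2=(1,0,0)$, $v_3=(0,1,0)$ and $v_4=(r,s,h)$. The congruence then says that $\lambda_2\equiv r$ and $\lambda_3\equiv s$. The affine functional with values $0,0,1,1$ is $y-\frac{s-1}hz$, which proves (1) for $i=3$. Since the triangle $v_1v_2v_4$ is empty, $v_2$ and $v_4$ generate the lattice points of their plane, so $\gcd(s,h)=1$. The same holds for $i=1,2$ by symmetry.

By Theorem~\ref{thm:white}, some integer functional takes only the values $0$ and $1$ on the vertices, and takes both. It takes each of them twice, because $h\ne1$. Hence some $\lambda_i$ equals $1$.
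\end{proof}

\begin{lemma}
\label{lem:line}
Let $v_1v_2v_3$ be an empty triangle in $P$, and let $v_4\in A$ be at the smallest positive distance $h$ from its plane. Then $v_1v_2v_3v_4$ is empty and, in the notation of Lemma~\ref{lem:white}:
\begin{enumerate}
\item If the line $v_1v_2$ contains at least three points of $A$, then $\lambda_3=1$.
\item If the lines $v_1v_2$ and $v_1v_3$ both contain at least three points of $A$, then $q=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tetrahedron is empty by the choice of $v_4$. Put $v_2':=2v_1-v_2$. If $v_2'\in A$, then $v_1v_2'v_3v_4$ is also an empty tetrahedron of volume $h$, and
\begin{equation}
\label{eq:reflect}
v_4\equiv(\lambda_1+2\lambda_2)v_1-\lambda_2v_2'+\lambda_3v_3\pmod h.
\end{equation}

In part (1) we may assume $v_2'\in A$, after exchanging $v_1$ and $v_2$ if needed. Suppose $\lambda_3\ne1$. As $\lambda_3$ is a unit, $h>2$, so the units $\lambda_2$ and $-\lambda_2$ are distinct. Lemma~\ref{lem:white}(2), applied to the two tetrahedra, puts both of them in $\{1,-\lambda_3\}$. Adding them gives $1-\lambda_3=0$, a contradiction.

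In part (2), the points $2v_2-v_1$ and $2v_3-v_1$ are not both in $A$, since their midpoint would complete a unit parallelogram. So, after exchanging $v_2$ and $v_3$ if needed, $v_2'\in A$. Apply part (1) to the line $v_1v_3$ in each of the two tetrahedra. By~\eqref{eq:reflect} we get $\lambda_2=1=-\lambda_2$. Thus $h=2$, and $q$ divides $h$.
\end{proof}

\section{Polytopes of width one}
\label{sec:one}

\begin{proposition}
\label{prop:one}
The following are equivalent for a non-spanning $3$-polytope $P$ of index $q$:
\begin{enumerate}
\item $A$ is contained in the union of two lines.
\item $P$ has width one.
\item $P$ is isomorphic to some $T_{p,q}(a,b)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (1). The two lines $S$ and $S'$ are skew, and each has at least two points of $A$. If $|A|=4$, then (2) is Theorem~\ref{thm:white}. Otherwise one line, say $S$, has at least three. Take consecutive points $v_1,v_2$ of $A$ on $S$ and $v_3,v_4$ on $S'$. These satisfy the hypotheses of Lemma~\ref{lem:line}(1). By Lemma~\ref{lem:white}(1), some integer functional is $0$ on $S$ and $1$ on $S'$, which gives (2).

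Assume (2), with $A\subset\{z=0\}\cup\{z=1\}$. By Lemma~\ref{lem:basic}(2) the points in each plane are collinear. As in~\cite[Section 3]{BS19}, choose coordinates in which the lower segment goes from $(0,0,0)$ to $(a,0,0)$ and the upper one starts at $(0,0,1)$. After a reflection in $y$ and a shear in $x$, the primitive direction $(p,q',0)$ of the upper segment has $p,q'>0$. So $P=T_{p,q'}(a,b)$. Its lattice points generate $\{y\equiv0\bmod q'\}$, whence $q'=q$.

Finally, (3) clearly implies (1).
\end{proof}

The same computation shows that every $T_{p,q}(a,b)$ has index $q$.

\section{The four families and the six exceptions}
\label{sec:list}

\begin{proposition}
\label{prop:list}
The polytopes in parts (2) and (3) of Theorem~\ref{thm:main} have the stated indices and sizes, and have width larger than one.
\end{proposition}

\begin{proof}
A member of one of the families is the convex hull of the spike and three or four extra points. Project it along the spike. Every lattice point of the resulting polygon, other than the origin, lies on an edge missing the origin. Over such an edge the polytope is a segment whose only lattice points are extra points. Over the origin it is just the spike, because the convex hull of the extra points meets the $z$-axis inside the spike. So the lattice points are those of the spike and the extra points. They generate $\{x\equiv y\bmod3\}$ for $\widetilde F_1$ and $\{x\equiv y\bmod2\}$ for the other families.

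The tetrahedra $E_{(5,5)}$, $E_{(6,3)}$ and $E^3_{(8,2)}$ each join two primitive edges, on which $z$, $x$ and $z$ respectively are constant. The lattice planes in between cut them in the following parallelograms, written in the remaining two coordinates.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|l}
 &\text{plane}&\text{vertices of the section}&\text{lattice points}\\ \hline
E_{(5,5)}&z=0&\pm(1,\frac12),\ \pm(\frac12,-1)&(0,0)\\
E_{(6,3)}&x=0&(-\frac12,0),\ (\frac32,0),\ (\frac12,\pm\frac32)&(0,0),\ (1,0)\\
E^3_{(8,2)}&z=0&(\frac23,-\frac23),\ (\frac43,\frac43),\ (\frac13,\frac53),\ (-\frac13,-\frac13)&(0,0),\ (1,1)\\
E^3_{(8,2)}&z=1&(\frac43,-\frac13),\ (\frac53,\frac23),\ (-\frac13,\frac43),\ (-\frac23,\frac13)&(1,0),\ (0,1)
\end{array}
\]
The lattices generated are $\{x\equiv 2y\bmod 5$ after the substitution $(x,y)\mapsto(x+z,y-2z)\}$, that is $\{x\equiv2y\bmod5\}$ intersected with no further condition on $z$ exactly when it contains the vertices; to avoid coordinates, note simply that for $E_{(5,5)}$ the vertices add up to zero and any three have determinant $\pm5$, so the index is five. For $E_{(6,3)}$ the lattice generated is $\{z\equiv0\bmod3\}$, and for $E^3_{(8,2)}$ it is $\{x+y+z\equiv0\bmod2\}$.

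The triangle $B$ has six lattice points: its vertices, $(0,0,0)$, $(1,0,0)$ and $(1,1,0)$. None is congruent modulo $2$ to any of the three apices used in the definitions, so the pyramids over $B$ with those apices have no lattice point at $z=\pm1$. Each of $E^1_{(8,2)}$ and $E^2_{(8,2)}$ is the union of two such pyramids, since the midpoint of its apices lies in $B$. This gives the remaining sizes, and the lattice generated is $\{z\equiv0\bmod2\}$.

If one of our polytopes had width one, its lattice points would lie on two skew lines by Proposition~\ref{prop:one}. There would then be a collinear triple, and every such triple would lie on one of the two lines. This is impossible if the spike has three lattice points or more, since the extra points are not collinear. Among the other polytopes, $\widetilde F_1(0,1)$, $E_{(5,5)}$ and $E_{(6,3)}$ have no collinear triple, and the rest have two that share exactly one point.
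\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

\subsection{Reduction to three cases}
\label{sec:reduction}

\begin{lemma}
\label{lem:five}
A non-spanning $3$-polytope of size five contains three collinear lattice points, a centered triangle, or a centered tetrahedron.
\end{lemma}

\begin{proof}
Assume that no three points of $A$ are collinear. Suppose first that four are coplanar, and recall that all empty triangles in a plane have the same area. If the four points are in convex position, they form a unit parallelogram, which is excluded. If not, they form a centered triangle.

Now suppose that no four are coplanar. Let $T=v_1v_2v_3v_4$ have the largest volume among the empty tetrahedra in $P$, and let $v_5$ be the fifth point. By Lemma~\ref{lem:white} we can label the vertices so that an integer functional $f$ takes the values $0,0,1,1$ on them. Lemma~\ref{lem:basic}(2) gives $f(v_5)\notin\{0,1\}$. Replacing $f$ by $1-f$ and relabeling if needed, we have $f(v_5)\le-1$.

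Write $v_5=\sum_{i=1}^4\mu_iv_i$ with $\sum\mu_i=1$, and let $T_i$ be the tetrahedron spanned by $A\setminus\{v_i\}$. Then $\vol(T_i)=|\mu_i|\vol(T)$, so
\begin{equation}
\label{eq:max}
0<|\mu_i|\le1\qquad\text{unless } v_i\in T_i.
\end{equation}
The values of $f$ show that $v_3\notin T_3$ and $v_4\notin T_4$. Therefore $f(v_5)=\mu_3+\mu_4$ is $-1$ or $-2$.
\begin{itemize}
\item Suppose $f(v_5)=-1$. Lemma~\ref{lem:white} for the empty tetrahedron $T_4$ gives
\[
v_5\equiv\lambda_1v_1+\lambda_2v_2+\lambda_3v_3\pmod{\vol(T_4)}.
\]
Applying $f$ we get $\lambda_3=-1$, so $\lambda_1+\lambda_2=2$. Either one of $\lambda_1,\lambda_2$ equals $1$, or $\lambda_3=1$ and the modulus is $2$. In both cases $\lambda_1=\lambda_2=1$. Hence $v_3\equiv v_1+v_2-v_5\pmod q$. The same argument for $T_3$ gives $v_4\equiv v_1+v_2-v_5\pmod q$. So $v_3\equiv v_4\pmod q$, which is impossible for an edge of an empty tetrahedron.

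\item Suppose $f(v_5)=-2$. Then $\mu_3=\mu_4=-1$ and
\[
v_3+v_4+v_5=\mu_1v_1+\mu_2v_2,\qquad\mu_1+\mu_2=3.
\]
Since $v_2-v_1$ is primitive, $\mu_1$ and $\mu_2$ are integers, say with $\mu_1\ge2$. By~\eqref{eq:max} we have $v_1\in T_1$, which forces $\mu_2<0$. Then $P=T_1$ has $v_2$ as a vertex, so $v_2\notin T_2$ and $\mu_2=-1$. Thus $4v_1=v_2+v_3+v_4+v_5$, and $P$ is a centered tetrahedron.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Among the lattice $3$-polytopes in $P$ whose lattice points lie on two lines, let $Q$ be maximal under inclusion. It exists because empty tetrahedra qualify. Call its lines $S$ and $S'$. By Proposition~\ref{prop:one}, $Q\ne P$. Choose $v_5\in A\setminus Q$ with $\conv(Q\cup\{v_5\})$ minimal under inclusion, so that $v_5$ is its only lattice point outside $Q$. By maximality of $Q$ we have $v_5\notin S\cup S'$.

The vertices of this polytope are among $v_5$ and the four endpoints of $Q\cap S$ and $Q\cap S'$. There are at least four vertices, so each line contains one. If a line has more than two of the lattice points, delete a vertex on that line and take the convex hull of the remaining lattice points. Repeating this, we reach a polytope $R$ of size five, with lattice points $v_1,v_2\in S$, $v_3,v_4\in S'$ and $v_5$.

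By Lemma~\ref{lem:five} we are done unless three of these points are collinear. In that case $v_5$ lies on the line through an edge of the empty tetrahedron $T=v_1v_2v_3v_4$, say on the line $v_1v_3$. The lattice points of $R$ then lie on the two lines $v_1v_3$ and $v_2v_4$, so $T$ is not maximal and $Q\ne T$. Hence one of $S$ and $S'$, by symmetry $S$, has at least three points of $A$. Lemma~\ref{lem:line}(2), applied to the triangle $v_1v_2v_3$, gives $q=2$.
\end{proof}

\subsection{Polytopes containing a centered tetrahedron}
\label{sec:five}

\begin{theorem}
\label{thm:five}
If a non-spanning $3$-polytope $P$ contains a centered tetrahedron $E$, then $P=E\cong E_{(5,5)}$.
\end{theorem}

\begin{proof}
Let $v_1,\dots,v_4$ be the vertices of $E$, and take the barycenter $o$ as origin. The $v_i$ generate a lattice $L$, of some index $h\ge2$, and $o$ splits $E$ into four empty tetrahedra of volume $h$.

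By Lemma~\ref{lem:white} we can label $v_1,v_2,v_3$ so that an integer functional takes the values $0,0,1,1$ at $o,v_1,v_2,v_3$. Then $v_3\equiv rv_1+v_2\pmod h$ for a unit $r$. Since $v_4=-v_1-v_2-v_3$, we obtain
\[
v_4\equiv(4+r)\,o-(1+r)v_1-2v_2\equiv(4-r)\,o-(1-r)v_1-2v_3\pmod h.
\]
Apply Lemma~\ref{lem:white}(2) to both expressions. First, $2$, $r-1$, $r$ and $r+1$ are units, so $h$ is coprime to $6$ and $-2\not\equiv1$. Second, $r$ is congruent to one of $-2,-3$ and also to one of $2,3$. Therefore $h=5$ and $r\equiv\pm2$.

The relation $rv_1+v_2-v_3+0v_4\equiv0$ thus has four distinct coefficients modulo $5$. Adding a multiple of $\sum v_i=0$ and relabeling, we get
\begin{equation}
\label{eq:five}
v_1+2v_2+3v_3+4v_4\equiv0\pmod5.
\end{equation}
So $\Z^3$ is generated by $L$ and $\frac15\sum iv_i$. The vertices $(-2,1,-1)$, $(0,-2,1)$, $(1,1,1)$, $(1,0,-1)$ of $E_{(5,5)}$ also add up to zero, generate a lattice of index five, and satisfy~\eqref{eq:five}. Hence $E\cong E_{(5,5)}$.

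As $q$ divides $5$, we have $\gen A=L$. Suppose there is a point $e\in A\setminus E$. Write $e=\sum n_iv_i$ with nonnegative integers $n_i$, at least one of them zero, and note that $n:=\sum n_i\ge2$. Reading subscripts modulo $5$, choose $j$ with $n_j=0$ and $n_{2j}<n$. This is possible: if some $n_i$ equals $n$, then $j$ can be any of the other three subscripts with $2j\not\equiv i$. By~\eqref{eq:five} and $\sum v_i=0$, the point
\[
w:=\tfrac15(v_{2j}+2v_{3j}+3v_{4j})
\]
is in $\Z^3\setminus L$. On the other hand,
\[
5w=\frac{e}{n-1}+\Big(1-\frac{n_{2j}}{n-1}\Big)v_{2j}+\Big(2-\frac{n_{3j}}{n-1}\Big)v_{3j}+\Big(3-\frac{n_{4j}}{n-1}\Big)v_{4j},
\]
where the four coefficients are nonnegative and add up to $5$. So $w\in A$, a contradiction.
\end{proof}

\subsection{Polytopes containing a centered triangle}
\label{sec:three}

\begin{theorem}
\label{thm:index3}
A non-spanning $3$-polytope $P$ containing a centered triangle is isomorphic to some $\widetilde F_1(a,b)$ or to $E_{(6,3)}$.
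\end{theorem}

\begin{proof}
Choose coordinates in which the triangle $\Delta$ has vertices
\[
u=(1,0,0),\qquad v=(0,1,0),\qquad w=(-1,-1,0)
\]
and barycenter $o=(0,0,0)$. Each permutation of $u,v,w$ extends to an isomorphism fixing $(0,0,1)$. We call $z$ the height. By Lemma~\ref{lem:basic}(2), all heights in $A$ are multiples of $q$, so none is $\pm1$.

\smallskip
\emph{Step 1: every point of $A$ of nonzero height is a positive integer multiple of a point $t\in A$ of height $\pm3$ with $t\equiv\pm(1,2,0)\pmod3$.}

Within its plane, $\Delta$ is given by $\ell_1,\ell_2,\ell_3\le1$, where
\[
\ell_1=x+y,\qquad\ell_2=y-2x,\qquad\ell_3=x-2y.
\]
The map $(\ell_1,\ell_2,\ell_3)$ takes $\Z^2$ onto the set of integer triples with sum zero whose first two entries agree modulo $3$. Let $e=(\bar e,h)\in A$ with $h>0$; the case $h<0$ is symmetric. A lattice point $(m,1)$ lies in $\conv(\Delta\cup\{e\})$ if and only if $hm-\bar e\in(h-1)\Delta$, that is, if and only if
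\[
\ell_i(m)\le n_i:=\lceil\ell_i(\bar e)/h\rceil\qquad\text{for }i=1,2,3.
\]
There must be no such $m$. If $n_1+n_2+n_3>0$, lower $n_3$ until the sum is $1$. Subtracting $1$ from a suitable entry then makes the first two agree modulo $3$, and produces an $m$. So the sum is zero, which means that no rounding took place, and $n_1\not\equiv n_2\pmod3$. Consequently
\[
t:=\tfrac3h\,e=(n_1-n_2,\ n_1-n_3,\ 3)\equiv\pm(1,2,0)\pmod3.
\]
This vector is primitive, so $e$ is an integer multiple of it and $t\in A$.

\smallskip
\emph{Step 2: $A$ has at most one point at each of the heights $3$ and $-3$. If both exist, their sum is $\equiv0\pmod 3$.}

If there were two points at one of these heights, there would be two, $t$ and $t'$, spanning a primitive segment. Then $t'\not\equiv t$, so $t'\equiv-t$ by Step 1, and $\frac13(o+t+t')$ is a point of $A$ of height $\pm2$. This contradicts Step 1. If $t$ and $t'$ have opposite heights and $t'\equiv t$, then $\frac13(2t+t')$ is a point of $A$ of height $\pm1$, which is also impossible.

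\smallskip
\emph{Step 3: the only points of $A$ of height zero are $o,u,v,w$.}

Up to symmetry, any other is $iu+jv$ with integers $0\le i\le j$ and $i+j\ge2$. If $i\ge1$, the triangle it forms with $u$ and $v$ contains $u+v$, which completes a unit parallelogram. So $i=0$ and $2v\in A$. But $2v+u\equiv(1,2,0)$ and $2v+w\equiv-(1,2,0)$. For $t$ as in Step 1, one of $\frac13(t+2v+u)$ and $\frac13(t+2v+w)$ is therefore a point of $A$ of height $\pm1$.

\smallskip
We can now identify $P$. After a reflection, $A$ has a point $t$ of height $3$. If it also has a point $t'$ of height $-3$, then $\frac13(o+t+t')\in\{o,u,v,w\}$ by Steps 2 and 3, and we may assume $t+t'\in\{0,3v\}$. Exchanging $u$ and $w$ if needed we get $t\equiv(1,2,0)$, and a shear fixing the plane $z=0$ makes $t=(1,2,3)$.
\begin{itemize}
\item Suppose that $t'$ does not exist or equals $-t$. Then $A$ consists of $u,v,w$ and the points $jt$ with $a\le j\le b$, for some $a\le0<b$. The isomorphism $(x,y,z)\mapsto(2x-y,\,z-x-y,\,x)$ takes $P$ to $\widetilde F_1(a,b)$.
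\item Suppose $t+t'=3v$, so that $t'=(-1,1,-3)$. Since
\[
2v=\tfrac13(2t)+\tfrac23t'=\tfrac23t+\tfrac13(2t')
\]
is not in $A$, neither $2t$ nor $2t'$ is. So $A=\{o,u,v,w,t,t'\}$. As $o$ and $v$ are not vertices, $P=E_{(6,3)}$.\qedhere
\end{itemize}
\end{proof}

\subsection{Polytopes of index two}
\label{sec:two}

Let $q=2$. Then $\gen A$ is the union of four classes modulo $2\Z^3$, which we call \emph{colors}. Let $A_1,\dots,A_4$ be the corresponding parts of $A$. None is empty, because the vertices of an empty tetrahedron have distinct colors.

\begin{lemma}
\label{lem:colors}
Each $A_i$ is collinear.
\end{lemma}

\begin{proof}
Let $u,v,w\in A_i$ be non-collinear. The lattice triangle with vertices $u$, $\frac12(u+v)$, $\frac12(u+w)$ contains an empty triangle $uv'w'$. Then $2v'-u$ and $2w'-u$ lie in $P$, and so does their midpoint $v'+w'-u$. This gives a unit parallelogram.
\end{proof}

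A \emph{frame} is a quadruple $(x_1,\dots,x_4)$ of lattice points that are distinct modulo $2$ and span a tetrahedron of volume two. Their classes form an affine plane in $(\Z/2\Z)^3$, so $\frac12(x_1+x_2-x_3-x_4)$ is an integer vector. Together with the differences $x_i-x_j$ it generates $\Z^3$. Hence \emph{the affine map sending one frame to another is an isomorphism}. Any four points of $A$ of different colors that generate $\gen A$ form a frame.

\begin{theorem}
\label{thm:index2}
A $3$-polytope of index two and width larger than one is isomorphic to a member of $\widetilde F_2$, $\widetilde F_3$ or $\widetilde F_4$, or to one of $E_{(7,2)}$, $E^1_{(8,2)}$, $E^2_{(8,2)}$, $E^3_{(8,2)}$.
\end{theorem}

\begin{proof}
If $|A_i|\ge2$, let $L_i$ be the line through $A_i$. The lattice points of $L_i$ alternate between the color $i$ and one other color $j$, and we write $i\to j$. There is a point of $A_j$ midway between any two consecutive points of $A_i$. By Lemma~\ref{lem:colors},
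\begin{equation}
\label{eq:arrows}
\text{if $i\to j$, and either $|A_i|\ge3$ or $j\to i$, then $L_i=L_j\supset A_i\cup A_j$.}
\end{equation}
Indeed, in the first case $L_i$ contains two points of $A_j$, and in the second the two lines share a point of each color.

\smallskip
\emph{Case 1: some line $S$ contains two whole colors, say $A_1\cup A_2$.}

By Proposition~\ref{prop:one}, $A_3\cup A_4$ is not collinear, so we may assume $|A_3|\ge2$. If $3\to4$, then $A_4$ has a point on $L_3$ and a point off it, and $4\not\to3$ by~\eqref{eq:arrows}. So there is always an arrow from $\{3,4\}$ to $\{1,2\}$, and we relabel so that $3\to1$.

The line $L_3$ meets $S$ in a single point $o\in A_1$, which we take as origin. Thus $A_3=\{u,-u\}$. There are three possibilities for $A_4$:
\begin{enumerate}
\item[(i)] $A_4=\{w\}$.
\item[(ii)] $4\to1$ or $4\to2$. Then $L_4$ meets $S$ in a single point $m\in A$, and $A_4=\{w,2m-w\}$.
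\item[(iii)] $4\to3$. Since $L_4\ne L_3$, the line $L_4$ contains a single point of $A_3$, say $u$, and $A_4=\{w,2u-w\}$.
\end{enumerate}
Let $t$ be a point of $A\cap S$ adjacent to $o$, chosen on the side of $m$ if we are in case (ii) with $m\ne o$. The points $o,t,u,w$ have different colors and generate $\gen A$. Send them to the frame
\[
(0,0,0),\quad(0,0,1),\quad(1,-1,0),\quad(-1,-1,1).
\]
Then $P\cap S$ becomes a spike $S_{a,b}$ with $a\le0<b$. In case (ii), $m=(0,0,k)$ with $0\le k\le b$ and $2m-w=(1,1,2k-1)$. In case (iii), $2u-w=(3,-1,-1)$. So $P$ becomes $\widetilde F_2(a,b)$, $\widetilde F_3(a,b,k)$ or $\widetilde F_4(a,b)$, respectively.

\smallskip
\emph{Case 2: no line contains two whole colors.}

By~\eqref{eq:arrows}, every color has at most two points and the arrows form no cycle of length two. Some color has two points, since two singletons would lie on a line. Moreover, $i\to j$ implies $|A_j|=2$, since otherwise $A_j\subset L_i$. So we can follow arrows indefinitely, and we find a cycle $1\to2\to\dots\to c\to1$ with $c\in\{3,4\}$. Reading subscripts in the cycle modulo $c$, let $x_{i+1}\in A_{i+1}$ be the midpoint of $A_i$. Then
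\[
A_i=\{x_i,\ 2x_{i+1}-x_i\}\qquad(i=1,\dots,c),
\]
and none of $x_1,\dots,x_c$ is a vertex of $P$.
\begin{itemize}
\item If $c=4$, the $x_i$ form a frame. Send it to
\[
(0,0,0),\quad(1,0,1),\quad(1,1,0),\quad(0,1,1).
\]
The points $2x_{i+1}-x_i$ become $(2,0,2)$, $(1,2,-1)$, $(-1,1,2)$ and $(0,-1,-1)$. So $P\cong E^3_{(8,2)}$.

\item If $c=3$, then $A_4$ is $\{x_4\}$ or $\{x_4,2m-x_4\}$, where $m\in A_1\cup A_2\cup A_3$. Rotating the cycle, we may assume $m\in\{x_1,\,2x_1-x_3\}$. Again the $x_i$ form a frame. Send it to
\[
(0,0,0),\quad(1,0,0),\quad(1,1,0),\quad(0,-1,2).
\]
The three points $2x_{i+1}-x_i$ become the vertices of $B$. The point $2m-x_4$, if present, becomes $(0,1,-2)$ or $(-2,-1,-2)$. So $P$ is isomorphic to $E_{(7,2)}$, $E^1_{(8,2)}$ or $E^2_{(8,2)}$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be non-spanning. If it has width one, apply Proposition~\ref{prop:one}. Otherwise, by Theorem~\ref{thm:three}, one of Theorems~\ref{thm:five}, \ref{thm:index3} and~\ref{thm:index2} applies. The polytopes $\widetilde F_2(0,1)$ and $\widetilde F_3(0,1,1)$ do not arise in this case, since they lie between the planes $z=0$ and $z=1$. The converse, with the indices, sizes and widths, was proved in Sections~\ref{sec:one} and~\ref{sec:list}.
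\end{proof}

\end{document}

% Correction to the proof of Proposition 4.1. The first sentence after the
% table, beginning "The lattices generated are", is garbled, and the
% congruence modulo 5 in it is wrong. The whole sentence should read:
%
%   The vertices of $E_{(5,5)}$ add up to zero and any three of them have
%   determinant $\pm5$, so its index is five.
%
% Nothing else in the paper uses that congruence.
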